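\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Ct}{\mathcal{C}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\h}{{\bf h}}
\newcommand{\R}{{\bf R}}

\begin{document}

\title{Signatures of the Contact in the Conformal Dynamics of the Unitary Fermi Gas:\\
Entanglement Spectrum and Entanglement Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conformal symmetry reduces the entanglement dynamics of a trapped unitary Fermi gas to the motion of the entangling surface, but it does not say how large the entanglement is. In this article we calculate it. We allow any fixed number of atoms in three dimensions, any isotropic modulation of the trap, and any pure or mixed initial state with a finite third moment of the energy. For a fixed region in a cloud that has expanded by a large factor $\lambda$, we obtain a) the entanglement spectrum and b) the von Neumann entropy through order $\lambda^{-4}$, with a proven bound on the remainder. Both depend on the state only through the mean atom numbers in the region and Tan's contact density $\Ct$. For a ball of radius $b$ the spectrum contains the universal tower $\Ct b^4/[(2j-1)(2j+1)^2(2j+3)]$, $j\geq1$. For regions of any size we show c) that the von Neumann entropy is finite, whereas the logarithmic negativity is infinite whenever the contact is nonzero on the entangling surface. For a gas prepared in equilibrium this is so at every temperature and at all times.
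\end{abstract}

\maketitle

\section{Introduction}

The three-dimensional (3D) Fermi gas at unitarity is one of the few strongly interacting systems for which exact statements can be made far from equilibrium. Its non-relativistic conformal symmetry~\cite{Rosch,Nishida} turns the motion in a time-dependent isotropic trap into a rescaling of lengths by a factor $\lambda(t)$~\cite{Castin04,Werner06}. The resulting reversible dynamics are now being studied in spherical traps~\cite{Wu26}.

Maki and Zhou~\cite{MakiZhou} examined how this symmetry appears in the auto-correlation function, the Wigner function and the entanglement entropy. For a gas that starts in equilibrium, they showed that the entropy of a spatial region $\A$ at time $t$ is the initial entropy of the region $\A/\lambda(t)$. This makes the entropy periodic after a trap quench. It does not give the value of the entropy, its rate of decay during the expansion, or its dependence on the interaction. These are contained in the static entropy, which was left undetermined.

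Earlier work on this missing function is of three kinds. Firstly, for free fermions and the Tonks--Girardeau gas the problem reduces to a one-body correlation matrix. In these systems the rescaling law and the decay of the entropy~\cite{CMV,Vicari,Nespolo}, the small-region expansions~\cite{MPT,Davila} and the time-dependent entanglement Hamiltonian~\cite{Bonsignori} are known. Secondly, Porter and Drut~\cite{Porter} studied the unitary gas numerically on a lattice, and obtained the two-body entanglement spectrum and the many-body R\'enyi entropies of index $2$ to $5$. Finally, the short-range correlations measured by Tan's contact~\cite{Tan,Braaten,Werner12} have been connected to the entropy of single-particle occupation numbers~\cite{Bulgac}, which involves no spatial cut. We are not aware of an analytic result for the spatial entanglement spectrum or the von Neumann entropy of the many-body unitary gas.

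In this article we obtain such results, for general initial states and trap protocols. Namely, we derive:

{\em a) the entanglement spectrum of a fixed region of arbitrary shape in the expanded cloud, through order $\lambda^{-4}$, Eq.~(\ref{eq:spectrum});

b) the von Neumann entropy to the same order, Eq.~(\ref{eq:S}), and its explicit time dependence after a quench, Eq.~(\ref{eq:St});

c) the divergence of the logarithmic negativity, and of the R\'enyi entropies of index $\alpha\leq1/2$, for regions of any size, Eq.~(\ref{eq:div}).}

Results a) and b) are Tan relations for spatial entanglement. They are not perturbative in the interaction, and they apply in the regime $\lambda\gg1$ in which the gas spends most of its time after a deep quench.

We define the model in Sec.~\ref{sec:H} and apply the conformal transformation in Sec.~\ref{sec:conf}. Sec.~\ref{sec:short} states the short-distance estimates on which the calculation rests. Results a), b) and c) are derived in Secs.~\ref{sec:spec}, \ref{sec:ent} and \ref{sec:neg}, and we conclude in Sec.~\ref{sec:conc}. The technical estimates are proved in the appendices.

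\section{Hamiltonian for the Unitary Fermi Gas}
\label{sec:H}

We consider $N=N_\up+N_\dn$ atoms, with $N_\up,N_\dn\geq1$ fixed. The spin-up atoms are at $\x_i$ and the spin-down atoms at $\y_j$. We set $\hbar$, the mass and a reference trap frequency $\omega_i$ to unity. We also write
\begin{equation}
G_\kappa({\bf r})=\frac{e^{-\kappa r}}{4\pi r},\qquad G=G_0,\qquad g_\x(\y)=G(\x-\y).
\end{equation}

We use the standard quadratic-form version of the Bethe--Peierls boundary condition~\cite{Correggi,Moser,Goto}. The wave function is split into a regular part and one singular part for each pair:
\begin{equation}
\Psi=\phi+\sum_{i,j}\Psi_{ij},\qquad
\Psi_{ij}=(-\Delta+2)^{-1}\,2\,\xi_{ij}\,\delta(\x_i-\y_j).
\label{eq:decomp}
\end{equation}
Here $\Delta$ is the Laplacian in all $3N$ coordinates, $\phi$ lies in the Sobolev space $H^1$, and $\xi_{ij}\in H^{1/2}$. All the $\xi_{ij}$ follow by antisymmetry from the pair amplitude $\xi=\xi_{11}({\bf X},Z)$, where ${\bf X}=(\x_1+\y_1)/2$ and $Z$ denotes the remaining coordinates. Let ${\bf p}$ and $q$ be the momenta conjugate to ${\bf X}$ and $Z$. Then
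\begin{equation}
\hat\Psi_{11}=\hat\xi({\bf p},q)\,G_\kappa(\x_1-\y_1),\qquad \kappa^2=1+\frac{p^2}{4}+\frac{q^2}{2}.
\label{eq:psi11}
\end{equation}
At infinite scattering length the energy is given by
\begin{equation}
2\langle\Psi|(H+1)|\Psi\rangle=\|(-\Delta+2)^{1/2}\phi\|^2+T_2[\xi],
\label{eq:form}
\end{equation}
with the form $T_\mu$ written out in Appendix~\ref{app:A}. The Hamiltonian $H$ is obtained by closing this form.

We use one recent theorem. Goto has proved, for all $N_\up$ and $N_\dn$, that $H\geq0$ and that
\begin{equation}
T_\mu[\xi]\geq c_1\sqrt{\mu}\,\|\xi\|^2\qquad\mbox{for all }\mu>0,
\label{eq:goto}
\end{equation}
where $c_1>0$ depends only on the atom numbers (Ref.~\cite{Goto}, Theorem 1.1 and its proof). In Appendix~\ref{app:A} we deduce from Eq.~(\ref{eq:goto}) that there is an exponent $0<s<1/2$, again depending only on the atom numbers, such that every state of finite energy has the form (\ref{eq:decomp}) with
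\begin{equation}
\mathcal N[\Psi]\equiv\|\phi\|_{H^1}^2+\|\kappa^s\hat\xi\|^2\leq K\langle\Psi|(H+1)|\Psi\rangle .
\label{eq:coercive}
\end{equation}
For $N_\dn=1$ any $s<1/2$ is allowed, because $T_\mu$ then controls the $H^{1/2}$ norm~\cite{Moser}. Throughout, $K$ is a constant whose value may change from line to line.

A mixed state is represented by a purification $\Psi$ with values in an auxiliary Hilbert space, on which no operator acts. We let field operators of opposite spin commute, which only changes signs within sectors of fixed atom numbers. For a one-body function $f$, $\psi_\sigma^\dagger(f)=\int f\psi_\sigma^\dagger$. Finally we introduce the $(N-2)$-body vector
\begin{equation}
\chi(\x)=\sqrt{N_\up N_\dn}\;\xi(\x,\cdot),\qquad \Ct(\x)=\|\chi(\x)\|^2 .
\end{equation}
$\Ct$ is the contact density in its usual normalization, $\langle n_\up(\x)n_\dn(\y)\rangle\simeq\Ct/(4\pi|\x-\y|)^2$.

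\section{Conformal Dynamics of General Initial States}
\label{sec:conf}

The trapped gas has the Hamiltonian $H_{\omega(t)}=H+\omega^2(t)C$, with $C=\sum_k r_k^2/2$ and arbitrary $\omega(t)$. Of the initial state $\rho_0$ we ask only that
\begin{equation}
E_3=\Tr\,\rho_0H_{\omega_i}^3<\infty .
\label{eq:E3}
\end{equation}
This includes ground states, thermal states and non-stationary superpositions.

Let $\ddot\lambda+\omega^2(t)\lambda=\lambda^{-3}$, with $\lambda(0)=1$ and $\dot\lambda(0)=0$, and let $\tau=\int_0^tdt'/\lambda^2$. The conformal transformation~\cite{Rosch,Castin04,Werner06} gives, for every initial state,
\begin{equation}
\Psi(\{{\bf r}_k\},t)=\lambda^{-3N/2}\exp\Big[\frac{i\dot\lambda}{2\lambda}\sum_kr_k^2\Big]\,
\tilde\Psi(\{{\bf r}_k/\lambda\},\tau),\qquad \tilde\Psi(\tau)=e^{-iH_{\omega_i}\tau}\Psi(0).
\label{eq:lens}
\end{equation}
Let $\B$ be the complement of $\A$. The phase and the dilation in Eq.~(\ref{eq:lens}) act separately on $\A$ and on $\B$. Hence the entanglement spectrum, the negativity and the atom numbers of $\A$ at time $t$ are those of $\A/\lambda$ in the state $\tilde\Psi(\tau)$. For a stationary $\rho_0$ this is the result of Ref.~\cite{MakiZhou}. The contact transforms as $\Ct(\R,t)=\lambda^{-4}\tilde\Ct(\R/\lambda,\tau)$.

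We need a second consequence of the symmetry. The center of mass separates, so $H_{\omega_i}$ is the sum of a harmonic oscillator and a non-negative internal Hamiltonian. The total momentum ${\bf P}$ is linear in the ladder operators of this oscillator. Each of them shifts $H_{\omega_i}$ by $\pm1$ and is bounded by a multiple of $H_{\omega_i}^{1/2}$. Together with Eq.~(\ref{eq:coercive}) this gives
\begin{equation}
\sum_{|\beta|\leq2}\mathcal N[{\bf P}^\beta\tilde\Psi(\tau)]\leq K\|H_{\omega_i}^{3/2}\tilde\Psi(\tau)\|^2=KE_3,
\label{eq:uniform}
\end{equation}
where $\beta$ is a multi-index. The right-hand side is independent of $\tau$. For this reason all the estimates below are uniform in time and in the protocol. In the proofs we work with $\tilde\Psi$ and drop the tilde.

Two of our statements require a positive density or a positive contact. Both conditions hold everywhere if $\rho_0$ is a ground state or a thermal state of $H_{\omega_i}$. The center of mass is then Gaussian and independent of the internal state, so $n_\sigma$ and $\Ct$ are convolutions of a Gaussian with non-negative measures. They are therefore smooth, and strictly positive unless they vanish identically.

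It remains to see that $\xi\neq0$ in a ground state, and hence in a thermal state. On functions with $\xi=0$ the energy is that of the ideal gas. If a ground state had $\xi=0$, the two gases would have the same ground-state energy, and a product of two Slater determinants would also be a ground state of $H_{\omega_i}$. But for $\xi=0$ the Bethe--Peierls condition requires the wave function to vanish at $\x_1=\y_1$, and this product does not.

\section{Short-Distance Structure of the Many-Body State}
\label{sec:short}

In Appendix~\ref{app:B} we prove that Eq.~(\ref{eq:uniform}) implies, for every point $\x$ and all $|\h|,\delta\leq1$:
\begin{align}
\big\|\psi_\up(\x+\h)\Psi-\psi_\up(\x)\Psi-\psi_\dn^\dagger(g_{\x+\h}-g_\x)\chi(\x)\big\|^2&\leq K|\h|^{1+2s},\label{eq:a}\\
\int_{|\y-\x|<\delta}d\y\,\big\|\psi_\dn(\y)\psi_\up(\x)\Psi-g_\x(\y)\chi(\x)\big\|^2&\leq K\delta^{1+2s},\label{eq:b}\\
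\int_{|\y-\x|<\delta}d\y\,\big\|\psi_\sigma(\y)\psi_\sigma(\x)\Psi\big\|^2&\leq K\delta^{1+2s},\label{eq:c}\\
\|\chi(\x+\h)-\chi(\x)\|^2&\leq K|\h|^{2s},\label{eq:d}\\
\|\Phi\|^2+\int d\y\,\frac{\|\psi_\sigma(\y)\Phi\|^2}{|\y-\x|^{2s}}&\leq K
\quad\mbox{for }\Phi=\chi(\x),\ \psi_\up(\x)\Psi.\label{eq:e}
\end{align}
The same holds with the spins exchanged. The constants depend only on $N_\up$, $N_\dn$ and $E_3$.

Since $\|g_{\x+\h}-g_\x\|^2=|\h|/4\pi$, the leading terms in Eqs.~(\ref{eq:a}) and (\ref{eq:b}) are those behind the known Tan relations for the one-body density matrix and the pair correlation function~\cite{Tan,Braaten,Werner12}. For the entropy we need them as statements about vectors, with remainders that are smaller by a power.

\section{Entanglement Spectrum and the Contact}
\label{sec:spec}

Let the region in the laboratory be $\A=\R+b\,\Omega$. The shape $\Omega$ is any measurable subset of the unit ball with volume $|\Omega|>0$. The small parameter is $\ell=b/\lambda(t)$. The state enters through three numbers:
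\begin{equation}
\nu_\sigma=\int_\A d\x\,n_\sigma(\x,t)\quad(\sigma=\up,\dn),\qquad c=\Ct(\R,t)\,b^4 .
\end{equation}
By Eq.~(\ref{eq:e}), $\nu_\sigma\leq K\ell^3$ and $c\leq K\ell^4$.

The shape enters through an electrostatic problem. For ${\bf u}\in\Omega$, let $\mathsf v_{\bf u}$ be the potential outside $\Omega$ of a unit charge at ${\bf u}$ in a neutralizing uniform background on $\Omega$. We define an operator $\mathcal K$ on $L^2(\Omega)$ by
\begin{equation}
\mathsf v_{\bf u}=g_{\bf u}-\frac1{|\Omega|}\int_\Omega d{\bf u}'\,g_{{\bf u}'},\qquad
\mathcal K({\bf u},{\bf u}')=\int_{\y\notin\Omega}d\y\,\mathsf v_{\bf u}(\y)\,\mathsf v_{{\bf u}'}(\y).
\end{equation}
Its eigenvalues are $e_1\geq e_2\geq\dots\geq0$, and we set
\begin{equation}
I=\int_\Omega\!\int_\Omega d{\bf u}\,d{\bf u}'\,G^2({\bf u}-{\bf u}'),\qquad J=\sum_ne_n,\qquad \Lambda=-\sum_ne_n\ln e_n .
\end{equation}
The sums converge (Appendix~\ref{app:C}).

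The reduced density matrix $\rho_\A$ is a direct sum of blocks $\rho_{k_\up k_\dn}$ with fixed atom numbers in $\A$. We denote their traces by $p_{k_\up k_\dn}$.

We will show the following. {\em Fix $n_*>0$. If $\nu_\up,\nu_\dn\geq n_*\ell^3$ and $\ell\leq\ell_0$, the eigenvalues of $\rho_\A$ are}
\begin{equation}
\begin{array}{ll}
\rho_{00}:&1-\nu_\up-\nu_\dn+cI,\\[2pt]
\rho_{10}:&\nu_\up-c(I+J),\quad ce_1,\ ce_2,\ \dots\\[2pt]
\rho_{01}:&\nu_\dn-c(I+J),\quad ce_1,\ ce_2,\ \dots\\[2pt]
\rho_{11}:&cI,
\end{array}
\label{eq:spectrum}
\end{equation}
{\em and zero otherwise, up to errors whose absolute values sum to at most $K\ell^{4+s}$. The constants $K$ and $\ell_0>0$ depend only on $N_\up$, $N_\dn$, $E_3$, $\Omega$ and $n_*$.} Taking $\lambda=1$ gives a static relation for small regions.

To prove Eq.~(\ref{eq:spectrum}) we pass to the comoving frame, where the region is $\A=\R+\ell\,\Omega$ with a rescaled $\R$. There $c=\Ct(\R)\ell^4$, and we abbreviate $\chi=\chi(\R)$. Let $\Pi$ project onto the states with no atom in $\A$. Equation~(\ref{eq:e}) gives
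\begin{equation}
\|(1-\Pi)\chi\|^2\leq\sum_\sigma\int_\A d\y\,\|\psi_\sigma(\y)\chi\|^2\leq K\ell^{2s}.
\label{eq:Pi}
\end{equation}
For a vector-valued function $m$, let $\Gamma[m]$ be the operator with kernel $\langle m(\x'),m(\x)\rangle$. Its trace norm satisfies
\begin{equation}
\|\Gamma[m]-\Gamma[m']\|_1\leq(\|m\|_2+\|m'\|_2)\,\|m-m'\|_2,
\label{eq:gram}
\end{equation}
where $\|\cdot\|_2$ is the $L^2$ norm. We also use that the summed absolute difference of the ordered eigenvalues of two positive operators is at most their distance in trace norm~\cite{Bhatia}.

{\em Two atoms of equal spin.} Every block not listed in Eq.~(\ref{eq:spectrum}) has two atoms of equal spin in $\A$. Integrating Eq.~(\ref{eq:c}) over $\x\in\A$, with $\delta=2\ell$, shows that their total weight is at most $K\ell^{4+2s}$.

{\em One atom of each spin.} We have $\rho_{11}=\Gamma[\Pi\psi_\dn(\y)\psi_\up(\x)\Psi]$ on $\A\times\A$. The function $G(\x-\y)$ has norm $\sqrt I\,\ell^2$ on this set. By Eqs.~(\ref{eq:b}), (\ref{eq:d}) and (\ref{eq:Pi}), the amplitude equals $G(\x-\y)\chi$ up to an error of $L^2$ norm $K\ell^{2+s}$. Thus $\rho_{11}$ is within $K\ell^{4+s}$, in trace norm, of an operator of rank one with eigenvalue $cI$. Counting atoms then gives
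\begin{equation}
p_{10}=\nu_\up-cI+O(\ell^{4+s}),\qquad p_{00}=1-\nu_\up-\nu_\dn+cI+O(\ell^{4+s}),
\label{eq:probs}
\end{equation}
and similarly for $p_{01}$. The block $\rho_{00}$ is the number $p_{00}$.

{\em One atom.} We have $\rho_{10}=\Gamma[m]$ with $m(\x)=\Pi\psi_\up(\x)\Psi$. Let $\bar m$ be the mean of $m$ over $\A$, so that $\|\bar m\|\leq K$. We split $L^2(\A)$ into the constants and their orthogonal complement:
\begin{equation}
\rho_{10}=\begin{pmatrix}a&z^\dagger\\ z&D\end{pmatrix},\qquad
z(\x)=|\A|^{1/2}\langle\bar m,m(\x)-\bar m\rangle,\qquad D=\Gamma[m-\bar m].
\end{equation}
Let $v_\x$ be the restriction to $\B$ of $g_\x$ minus its mean over $\x\in\A$. We apply Eq.~(\ref{eq:a}) at the base point $\R$ and subtract the mean. Since $\Pi\psi_\dn^\dagger(f)=\psi_\dn^\dagger(1_\B f)\Pi$,
\begin{equation}
m(\x)-\bar m=\psi_\dn^\dagger(v_\x)\Pi\chi+O(\ell^{1/2+s})=\psi_\dn^\dagger(v_\x)\chi+O(\ell^{1/2+s}).
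\label{eq:mm}
\end{equation}
The second equality uses $\|v_\x\|^2\leq K\ell$ and Eq.~(\ref{eq:Pi}).

Put $w(\y)=|\y-\R|+\ell$. For $|\y-\R|>2\ell$ we have $|v_\x(\y)|\leq K\ell/|\y-\R|^2$. As $s<1/2$, it follows that $\int w^{2s}v_\x^2\leq K\ell^{1+2s}$. Moreover $w(\y)\geq|\y-\x'|$ for $\x'\in\A$ and for $\x'=\R$. The Cauchy--Schwarz inequality with weight $w^{2s}$, and Eq.~(\ref{eq:e}), then give
\begin{equation}
\|\psi_\dn(v_\x)\chi\|^2+\|\psi_\dn(v_\x)\psi_\up(\x')\Psi\|^2\leq K\ell^{1+2s},\qquad \x,\x'\in\A .
\label{eq:exch}
\end{equation}

We can now evaluate $D$. The anticommutation relations give
\begin{equation}
\langle\psi_\dn^\dagger(v_{\x'})\chi,\psi_\dn^\dagger(v_\x)\chi\rangle
=\Ct(\R)\langle v_{\x'},v_\x\rangle-\langle\psi_\dn(v_\x)\chi,\psi_\dn(v_{\x'})\chi\rangle .
\end{equation}
After rescaling $\A$ to $\Omega$, the first term is the operator $c\,\mathcal K$. The second has trace norm at most $K\ell^{4+2s}$ by Eq.~(\ref{eq:exch}). Equations~(\ref{eq:gram}) and (\ref{eq:mm}) therefore yield $\|D-c\,\mathcal K\|_1\leq K\ell^{4+s}$. In particular
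\begin{equation}
a=p_{10}-\Tr D=\nu_\up-c(I+J)+O(\ell^{4+s}).
\end{equation}

It remains to remove $z$. We insert the first form of Eq.~(\ref{eq:mm}) and move $\psi^\dagger_\dn(v_\x)$ to the left of the scalar product. Its adjoint commutes with $\Pi$, since $v_\x$ vanishes on $\A$. Equation~(\ref{eq:exch}) then gives $|\langle\bar m,m(\x)-\bar m\rangle|\leq K\ell^{1/2+s}$, so that $\|z\|^2\leq K\ell^{7+2s}$.

Let $r_0\geq r_1\geq\dots$ be the eigenvalues of $\rho_{10}$, and $d_1\geq d_2\geq\dots$ those of $D$. Cauchy interlacing gives $r_n\leq d_n$, while $r_0\geq a$. Equality of the traces gives $\sum_{n\geq1}(d_n-r_n)=r_0-a$. For small $\ell$ we have $a-\|D\|\geq n_*\ell^3/2$, and the eigenvalue equation for $r_0$ reads
\begin{equation}
r_0-a=\langle z,(r_0-D)^{-1}z\rangle\leq\frac{\|z\|^2}{a-\|D\|}\leq K\ell^{4+2s}.
\end{equation}
Dropping $z$ thus changes the spectrum by at most $K\ell^{4+2s}$ in total. The block $\rho_{01}$ is treated in the same way, and Eq.~(\ref{eq:spectrum}) follows.

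The levels $ce_n$ have a simple meaning. They describe close pairs that are cut by the boundary, with one partner in $\A$ and the other in $\B$.

For a ball they can be found in closed form. For $u<1<y$,
\begin{equation}
G({\bf u}-\y)=\sum_{j,m}\frac{1}{2j+1}\frac{u^j}{y^{j+1}}Y_{jm}(\hat{\bf u})Y_{jm}^*(\hat\y).
\label{eq:multipole}
\end{equation}
Subtracting the mean over ${\bf u}$ removes exactly the term $j=0$. What remains is a singular value decomposition. With $\int_0^1u^{2j+2}du=1/(2j+3)$ and $\int_1^\infty y^{-2j}dy=1/(2j-1)$, the nonzero eigenvalues of $\mathcal K$ are
\begin{equation}
e^{(j)}=\frac{1}{(2j-1)(2j+1)^2(2j+3)},\qquad j=1,2,\dots,\quad\mbox{with multiplicity }2j+1 .
\label{eq:tower}
\end{equation}
The sum for $J$ telescopes. Two unit balls at distance $r$ overlap in a volume $\pi(4+r)(2-r)^2/12$, which determines $I$. We find
\begin{equation}
I=\frac14,\qquad J=\frac1{12},\qquad
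\Lambda=\sum_{j\geq1}\frac{\ln[(2j-1)(2j+1)^2(2j+3)]}{(2j-1)(2j+1)(2j+3)}\approx0.38 .
\end{equation}

\section{Von Neumann Entropy in Quenched Harmonic Traps}
\label{sec:ent}

In infinite dimensions, closeness of two spectra does not by itself imply closeness of their entropies. Appendix~\ref{app:C} supplies the tail bound that is needed. It shows that replacing the exact spectrum by Eq.~(\ref{eq:spectrum}) changes $S=-\Tr\rho_\A\ln\rho_\A$ by at most $K\ell^{4+s}|\ln\ell|$.

Write $\eta(x)=-x\ln x$. The entries of Eq.~(\ref{eq:spectrum}) contribute
\begin{align}
\eta(1-\nu_\up-\nu_\dn+cI)&=\nu_\up+\nu_\dn-cI+O(\ell^6),\nonumber\\
\eta\big(\nu_\sigma-c(I+J)\big)&=-\nu_\sigma\ln\nu_\sigma+c(I+J)(1+\ln\nu_\sigma)+O(\ell^5),\nonumber\\
\sum_n\eta(ce_n)&=c\Lambda-cJ\ln c,\qquad \eta(cI)=-cI\ln(cI).
\end{align}
Their sum is our main result. Under the conditions of Eq.~(\ref{eq:spectrum}),
\begin{equation}
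S(t)=\sum_\sigma\nu_\sigma(1-\ln\nu_\sigma)
+c\Big[(I+J)\ln(\nu_\up\nu_\dn)-(I+2J)\ln c+B_\Omega\Big]+O(\ell^{4+s}|\ln\ell|),
\label{eq:S}
\end{equation}
where $B_\Omega=I+2J-I\ln I+2\Lambda$. For a ball, $B_\Omega=\frac5{12}+\frac12\ln2+2\Lambda\approx1.52$. The first term of Eq.~(\ref{eq:S}) is the entropy of rare independent atoms. The second is the leading effect of the interaction.

As in Ref.~\cite{MakiZhou}, we can split $S=S_c+S_q$. Here $S_c=\sum\eta(p_{k_\up k_\dn})$ is the entropy of the atom numbers, which we resolve by spin. For a pure state, $S_q$ is the entanglement accessible to local operations that conserve these numbers~\cite{Wiseman}. Computing $S_c$ from Eq.~(\ref{eq:probs}) and subtracting it gives
\begin{equation}
S_q(t)=c\Big[J\ln\frac{\nu_\up\nu_\dn}{c^2}+2J+2\Lambda\Big]+O(\ell^{4+s}|\ln\ell|).
\label{eq:Sq}
\end{equation}
To this order $S_q$ is entirely due to the contact. For a fixed region both pieces depend on time, and $S_c$ is the larger one in the expanded cloud.

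We now specialize to the quench of Ref.~\cite{MakiZhou}. The gas starts in equilibrium at any temperature, and the trap frequency is lowered to $\omega_f$, so that
\begin{equation}
\lambda^2(t)=\cos^2(\omega_ft)+\omega_f^{-2}\sin^2(\omega_ft).
\end{equation}
Let $\A$ be a ball of radius $b$ at the trap center. Define $\nu_\sigma^0=4\pi b^3n_\sigma(0)/3$ and $c_0=\Ct(0)b^4$ from the initial central density and contact. Both are positive by Sec.~\ref{sec:conf}. Since $n_\sigma$ is smooth, $\nu_\sigma=\nu_\sigma^0\lambda^{-3}+O(\lambda^{-5})$, while $c=c_0\lambda^{-4}$. Hence
\begin{align}
S(t)&=\sum_\sigma\frac{\nu_\sigma^0}{\lambda^3}\Big(1+\ln\frac{\lambda^3}{\nu_\sigma^0}\Big)
+\frac{c_0}{\lambda^4}\Big[\frac13\ln\frac{\nu_\up^0\nu_\dn^0}{\lambda\,c_0^{5/4}}+B_\Omega\Big]+O\Big(\frac{\ln\lambda}{\lambda^{4+s}}\Big),\label{eq:St}\\
S_q(t)&=\frac{c_0}{\lambda^4}\Big[\frac1{12}\ln\frac{\lambda^2\nu_\up^0\nu_\dn^0}{c_0^2}+\frac16+2\Lambda\Big]+O\Big(\frac{\ln\lambda}{\lambda^{4+s}}\Big).\label{eq:Sqt}
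\end{align}
As $\omega_f\to0$ at fixed $N$ and $b$, the condition $\ell\leq\ell_0$ holds during all but a fraction $O(\omega_f)$ of each cycle. In free expansion $\lambda=\sqrt{1+t^2}$. The interaction then lowers $S$ below the value for independent atoms by $(c_0/3)\,t^{-4}\ln t$, and $S_q$ decays as $(c_0/6)\,t^{-4}\ln t$.

The two-body ground state provides an independent check:
\begin{equation}
\Psi(\x,\y)=\frac4{\sqrt\pi}\,e^{-(x^2+y^2)/2}\,G(\x-\y),\qquad \Ct(0)=\frac{16}\pi .
\end{equation}
For a centered ball, Eq.~(\ref{eq:multipole}) diagonalizes $\rho_{10}$ and $\rho_{01}$ at every radius and every time. Their eigenvalues, of multiplicity $2j+1$, are
\begin{equation}
w_j=\frac{16}{\pi(2j+1)^2}\int_0^\ell dr\,r^{2j+2}e^{-r^2}\int_\ell^\infty dr\,r^{-2j}e^{-r^2},\qquad j\geq0,
\label{eq:twobody}
\end{equation}
and the other two blocks have rank one. For small $\ell$ we get $w_0=\nu_\sigma-c/3+O(\ell^5)$, and $w_j=ce^{(j)}+O(\ell^5)$ for $j\geq1$. This agrees with Eq.~(\ref{eq:spectrum}), since $I+J=1/3$.

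\section{Negativity and R\'enyi Entropies for Regions of Any Size}
\label{sec:neg}

The von Neumann entropy of every bounded region is finite at all times (Appendix~\ref{app:C}). For a mixed state, however, it also counts classical correlations. A true measure of entanglement is the logarithmic negativity $\ln\|\rho^{T_\B}\|_1$, where $T_\B$ is the partial transpose in an occupation-number basis of $\B$~\cite{Vidal}. For a mixture of Slater determinants, such as an ideal gas released from equilibrium, it is at most $N\ln2$. This is because each determinant has Schmidt rank at most $2^N$.

The unitary gas behaves differently. {\em Suppose that $\A$ and $\B$ meet in a continuously differentiable surface near a point $\R_0$, and that $\Ct(\R_0,t)>0$. Then}
\begin{equation}
\|\rho^{T_\B}(t)\|_1=\infty,\qquad \Tr\rho_\A^\alpha(t)=\infty\quad\mbox{for }0<\alpha\leq\tfrac12 .
\label{eq:div}
\end{equation}
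By Sec.~\ref{sec:conf}, the condition on the contact holds at all times for an equilibrium initial state of any temperature.

To prove Eq.~(\ref{eq:div}) we construct an entanglement witness in the comoving frame. Take finite orthonormal families of real functions, $f_m$ in $\A$ and $f'_m$ in $\B$. Set $a_m=\psi_\up(f_m)$, $d_m=\psi_\dn(f'_m)$ and $F=\sum_md_ma_m$. Then
\begin{equation}
F^\dagger F=\sum_{m,n}a_m^\dagger a_n\,d_m^\dagger d_n,\qquad
(F^\dagger F)^{T_\B}=\sum_{m,n}a_m^\dagger a_n\,d_n^\dagger d_m .
\end{equation}
In first quantization, the last operator is a sum over all pairs of a spin-up atom in $\A$ and a spin-down atom in $\B$. Each term exchanges the orbital labels of the two atoms and has norm at most one. The norm of the sum is thus at most $N_\up N_\dn$, however many orbitals are used, and
\begin{equation}
\|F\Psi\|^2=\Tr\big[\rho^{T_\B}(F^\dagger F)^{T_\B}\big]\leq N_\up N_\dn\|\rho^{T_\B}\|_1 .
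\label{eq:witness}
\end{equation}
The same bound applies to the purification, with the auxiliary space counted as part of $\B$. For this pure state the trace norm of the partial transpose is $(\Tr\rho_\A^{1/2})^2$~\cite{Vidal}. It therefore suffices to make $\|F\Psi\|$ arbitrarily large.

Near $\R_0$ the surface is the graph of a function $\zeta$ with $|\nabla\zeta|\leq1/2$. By Eq.~(\ref{eq:d}) we may choose the neighborhood so small that ${\rm Re}\langle\chi(\R_0),\chi(\x)\rangle\geq\Ct(\R_0)/2$ in it. For each $j\geq j_0$ let $\ell_j=4^{-j}$, and cover a fixed patch of the base plane with a square grid of spacing $2\ell_j$. Over each grid point place two balls of radius $\ell_j$, centered at heights $\zeta\pm4\ell_j$. One lies in $\A$ and the other in $\B$.

Every point of these balls is at a vertical distance between $5\ell_j/2$ and $11\ell_j/2$ from the surface. Hence all the balls, at all scales, are disjoint. We take $f_m$ and $f'_m$ to be their normalized indicator functions. Equation~(\ref{eq:b}) with $\delta=10\ell_j$ gives, for a pair at scale $j$,
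\begin{equation}
d_ma_m\Psi=\int d\x\,d\y\,f_m(\x)f'_m(\y)\,G(\x-\y)\,\chi(\x)+O(\ell_j^{2+s}).
\end{equation}
Here $G\geq1/(40\pi\ell_j)$ and $\int f_m\int f'_m=4\pi\ell_j^3/3$. The number of pairs at this scale is bounded above and below by multiples of $\ell_j^{-2}$. Including the scales $j_0\leq j<j_0+M$ in $F$, we obtain
\begin{equation}
{\rm Re}\langle\chi(\R_0),F\Psi\rangle\geq c_2\,\Ct(\R_0)\,M-K\sum_{j\geq j_0}\ell_j^{s},
\end{equation}
with $c_2>0$. The right-hand side diverges as $M\to\infty$. This proves Eq.~(\ref{eq:div}) for the negativity and for $\alpha=1/2$. Smaller $\alpha$ follow because the eigenvalues of $\rho_\A$ do not exceed one.

The index $1/2$ cannot be raised in general. In the two-body problem, Eq.~(\ref{eq:twobody}) gives $w_j\leq ce^{(j)}$ for $j\geq1$ at every radius. As $e^{(j)}\sim(2j)^{-4}$, the sum $\sum_j(2j+1)w_j^\alpha$ converges for all $\alpha>1/2$.

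\section{Conclusion}
\label{sec:conc}

The rescaling law of Ref.~\cite{MakiZhou} expresses the entanglement dynamics of the unitary gas through an unknown static function. We have calculated the entanglement in the expanded cloud explicitly, without assuming that the gas starts in equilibrium. Through order $\lambda^{-4}$, the whole spectrum and the von Neumann entropy are fixed by the atom numbers in the region, the contact, and an electrostatic problem for its shape. The contact is also responsible for an infinite negativity across any smooth surface, which no finite temperature removes.

These results have definite limits. They concern the 3D zero-range model, and a real interaction will cut off the sum over scales in Sec.~\ref{sec:neg} at its range. They hold for every $N$, but we have not shown that $K$, $\ell_0$ and $s$ can be chosen uniformly in the thermodynamic limit. We have not obtained the value of the entropy for regions containing many atoms. Finally, we have shown that all R\'enyi entropies with $1/2<\alpha<1$ are finite only in the two-body example.

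\appendix
\numberwithin{equation}{section}

\section{Smoothness of the Pair Amplitude}
\label{app:A}

In this appendix we derive Eq.~(\ref{eq:coercive}). Label the pairs $(i,j)$ by $a$, and let $k\in\mathbb R^{3N}$ collect all momenta. Let $k_a$ be the orthogonal projection of $k$ onto the plane $\x_i=\y_j$, so that $k_{11}^2=p^2/2+q^2$. The form of Refs.~\cite{Correggi,Moser,Goto} is
\begin{equation}
T_\mu[\xi]=\gamma_1\sum_a\int dk_a\sqrt{k_a^2+\mu}\,|\hat\xi_a(k_a)|^2
-\gamma_2\sum_{a\neq a'}\int dk\,\frac{\hat\xi_a^*(k_a)\,\hat\xi_{a'}(k_{a'})}{k^2+\mu}.
\end{equation}
The values of the positive constants $\gamma_{1,2}$ will not matter. For $\xi\in H^{1/2}$, let $m_j$ be the norm of $\hat\xi$ on the shell $2^{j-1}<|k_a|\leq2^j$, and $m_0$ its norm on $|k_a|\leq1$. For an integer $r\geq0$ we split $\xi=\xi_<+\xi_>$ at $|k_a|=L=2^r$. Both parts retain the required antisymmetry.

We first bound $T_2[\xi_>]$ from below. Differentiate $T_\mu$ with respect to $\mu$, apply the Cauchy--Schwarz inequality to the second term, and integrate over the three momenta normal to the plane. This gives
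\begin{equation}
|\partial_\mu T_\mu[\xi_>]|\leq K\int dk_a\frac{|\hat\xi_>|^2}{\sqrt{k_a^2+\mu}}\leq\frac KL\|\xi_>\|^2 .
\end{equation}
With Eq.~(\ref{eq:goto}) it follows that $T_2[\xi_>]\geq(c_1\sqrt\mu-K\mu/L)\|\xi_>\|^2$ for all $\mu\geq2$. We choose $\sqrt\mu=c_1L/2K$. If this is below $\sqrt2$, we use Eq.~(\ref{eq:goto}) directly with $\mu=2$. In either case
\begin{equation}
T_2[\xi_>]\geq c_3\,2^r\sum_{j>r}m_j^2,\qquad c_3>0 .
\label{eq:high}
\end{equation}

Next we bound the cross term between shell $i$ of $\hat\xi_a$ and shell $j\geq i$, $j\geq1$, of $\hat\xi_{a'}$, with $a\neq a'$. The normal spaces of two different planes intersect only at zero. Hence $2^{j-1}<|k|\leq K2^j$ on the support of the integrand. At fixed $k_a$, the three remaining momenta range over a volume of at most $K2^{3j}$. At fixed $k_{a'}$, the condition $|k_a|\leq2^i$ confines them to a volume of at most $K2^{3i}$. By the Cauchy--Schwarz inequality the cross term is at most
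\begin{equation}
K\,2^{-2j}\,2^{3(i+j)/2}\,m_im_j=K\,2^{3i/2-j/2}\,m_im_j .
\label{eq:cross}
\end{equation}
The sum over $i\leq r<j$ is at most $K2^r\sum_j2^{-|j-r|/2}m_j^2$. Since $T_2[\xi_<]\geq0$, Eq.~(\ref{eq:high}) gives
\begin{equation}
c_3\sum_{j>r}m_j^2\leq2^{-r}T_2[\xi]+K\sum_j2^{-|j-r|/2}m_j^2 .
\end{equation}

This is an inequality of the hole-filling type~\cite{Widman}. We multiply it by $2^{2sr}$, with $0<s\leq1/8$, and sum over $r\geq0$:
\begin{equation}
\frac{c_3}{2^{2s}-1}\sum_j(2^{2sj}-1)\,m_j^2\leq KT_2[\xi]+K_1\sum_j2^{2sj}m_j^2 .
\end{equation}
All the sums are finite, and $K_1$ is independent of $s$. We fix $s$ so small that $c_3/(2^{2s}-1)\geq2K_1$ and absorb the last term on the left. Using Eq.~(\ref{eq:goto}) once more for $\sum_jm_j^2$, we find $\|\kappa^s\hat\xi\|^2\leq KT_2[\xi]$. With Eq.~(\ref{eq:form}) this is Eq.~(\ref{eq:coercive}), and it extends to the closure of the form by continuity.

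For completeness we note why the closure exists. Suppose that a Cauchy sequence for the form tends to zero in $L^2$. By Eq.~(\ref{eq:coercive}) it has limits $\phi$ and $\xi$, which decompose $\Psi=0$. The integrated version of Eq.~(\ref{eq:b}), proved below from $\mathcal N[\Psi]<\infty$ alone, forces $\xi=0$ and thus $\phi=0$. Finally $T_2$ is closable, because by Eq.~(\ref{eq:cross}) it is the form of a symmetric operator from $H^1$ to $L^2$.

\section{The Short-Distance Estimates}
\label{app:B}

Here we prove Eqs.~(\ref{eq:a})--(\ref{eq:e}). We first show that they hold after integration over $\x$, with a factor $\mathcal N[\Psi]$ on the right. We then remove the integral.

For a function $f$ on $\mathbb R^3$ and $0<\theta\leq1$ we have
\begin{equation}
\|f(\cdot+\h)-f\|\leq2|\h|^\theta\,\|k^\theta\hat f\|,\qquad
\big\||{\bf r}-{\bf r}_0|^{-\theta}f\big\|\leq K\|k^\theta\hat f\| .
\label{eq:tools}
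\end{equation}
The second bound is the fractional Hardy inequality~\cite{Herbst}. Unless stated otherwise, $\theta=1/2+s$.

{\em Regular terms.} Since $\|G_\kappa\|^2=1/8\pi\kappa$, Eq.~(\ref{eq:psi11}) gives $\||q|^\theta\hat\Psi_{11}\|^2\leq K\|\kappa^s\hat\xi\|^2$. Thus $\Psi_{ij}$ has $\theta$ square-integrable derivatives in every coordinate other than $\x_i$ and $\y_j$, and $\phi$ has them in all coordinates. Each term of Eq.~(\ref{eq:decomp}) is therefore regular in at least one of any two coordinates of equal spin, and Hardy's inequality gives Eq.~(\ref{eq:c}). For the same reason, every term except $\Psi_{11}$ belongs to the remainder in Eq.~(\ref{eq:b}). By the first bound in Eq.~(\ref{eq:tools}), every term except the $\Psi_{1j}$ belongs to the remainder in Eq.~(\ref{eq:a}).

{\em Singular terms.} We Fourier transform in $(\x_1,Z)$ at fixed ${\bf r}=\x_1-\y_1$. Then $\Psi_{11}-G_1({\bf r})\xi(\x_1,Z)$ becomes $\hat\xi\,W({\bf r})$, where
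\begin{equation}
W({\bf r})=e^{-i{\bf p}\cdot{\bf r}/2}G_\kappa({\bf r})-G_1({\bf r}),\qquad
\hat W({\bf k})=\frac1{({\bf k}+{\bf p}/2)^2+\kappa^2}-\frac1{k^2+1}.
\end{equation}
As $\kappa\geq\max(1,p/2)$, we have $|\hat W|\leq5/k^2$ for $k\leq2\kappa$, and $|\hat W|\leq12\kappa/k^3$ for $k>2\kappa$. Therefore
\begin{equation}
\|k^\theta\hat W\|^2\leq K\kappa^{2s}.
\label{eq:W}
\end{equation}
Hardy's inequality now gives Eq.~(\ref{eq:b}), with $G_1$ in place of $G$.

For Eq.~(\ref{eq:a}) we shift $\x_1$ by $\h$ at fixed $\y_1$. The change in $\Psi_{11}$, minus $[G_1({\bf r}+\h)-G_1({\bf r})]\,\xi(\x_1,Z)$, transforms into $\hat\xi$ times
\begin{equation}
W({\bf r}+\h)-W({\bf r})+(e^{i{\bf p}\cdot\h}-1)\,e^{-i{\bf p}\cdot({\bf r}+\h)/2}\,G_\kappa({\bf r}+\h).
\end{equation}
The squared norm of this function is at most $K\kappa^{2s}|\h|^{1+2s}$. This follows from Eqs.~(\ref{eq:tools}) and (\ref{eq:W}), together with $|e^{i{\bf p}\cdot\h}-1|\leq2(p|\h|)^\theta$. The $\Psi_{1j}$ follow by antisymmetry. The subtracted terms, summed over $j$ and multiplied by $\sqrt{N_\up}$, are the creation term in Eq.~(\ref{eq:a}), again with $G_1$ in place of $G$. The difference $G-G_1$ is bounded and has a square-integrable gradient. Restoring $G$ therefore adds only $K\delta^3$ to Eq.~(\ref{eq:b}) and $K|\h|^2$ to Eq.~(\ref{eq:a}).

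Equation~(\ref{eq:d}), and Eq.~(\ref{eq:e}) for $\Phi=\chi$, are the two bounds (\ref{eq:tools}) applied to $\xi$ with $\theta=s$. For $\Phi=\psi_\up(\x)\Psi$, Eqs.~(\ref{eq:b}) and (\ref{eq:c}) bound the weight of $|\y-\x|<\delta$ by $K\delta$. A sum over dyadic shells, which converges because $2s<1$, then gives Eq.~(\ref{eq:e}).

{\em Pointwise bounds.} Each left-hand side is the squared norm of a vector $U(\x)$ that is linear in $\Psi$. We express $\y$ and the positions of all remaining atoms relative to $\x$, which does not change this norm. Varying $\x$ is then a rigid translation of the whole system, which acts separately on $\phi$ and $\xi$. Hence $\partial_\x^\beta U$ is the same vector computed from $(i{\bf P})^\beta\Psi$. The Sobolev inequality in three dimensions reads
\begin{equation}
\sup_\x\|U(\x)\|^2\leq K\sum_{|\beta|\leq2}\int d\x\,\|\partial^\beta_\x U(\x)\|^2 .
\end{equation}
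Applying the integrated estimates to ${\bf P}^\beta\Psi$ and using Eq.~(\ref{eq:uniform}) completes the proof.

\section{Finiteness and Continuity of the Entropy}
\label{app:C}

We first bound the tail of the spectrum. The integrated version of Eq.~(\ref{eq:a}) shows that shifting one coordinate by $\h$ changes $\Psi$ by at most $K|\h|^{1/2}$ in norm. Averaging one coordinate over the cubes of a grid of spacing $\delta\leq1$ therefore changes $\Psi$ by at most $K\delta^{1/2}$.

A block of $\rho_\A$ with $k$ atoms equals $MM^\dagger$, up to a binomial factor. The kernel of $M$ is $\Psi$, restricted to $k$ coordinates in $\A$ and the rest in $\B$. If we average these $k$ coordinates before restricting, we obtain an operator of rank at most $(K\delta^{-3})^k$. It lies within $K\delta^{1/2}$ of $M$ in Hilbert--Schmidt norm. Summing over the blocks, the decreasing eigenvalues $r_n$ of $\rho_\A$ obey
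\begin{equation}
\sum_{n>m}r_n\leq Km^{-\gamma},\qquad \gamma=\frac1{3N}.
\label{eq:tail}
\end{equation}
The constant depends on $\A$ only through an upper bound on its diameter.

The same argument applies to $\mathcal K$, because $\|\mathsf v_{\bf u}-\mathsf v_{{\bf u}'}\|^2\leq|{\bf u}-{\bf u}'|/4\pi$. It gives $\sum_{n>m}e_n\leq Km^{-1/3}$. The list (\ref{eq:spectrum}) therefore satisfies Eq.~(\ref{eq:tail}) as well.

For any $x\geq0$ and $q>0$ we have $\eta(x)\leq x\ln(1/q)+q$. Choosing $q=n^{-2}$ for the $n$th eigenvalue, the tail bounds show that $\Lambda$ is finite, and that $S$ is finite for every bounded region.

Now let two decreasing sequences in $[0,1]$ obey Eq.~(\ref{eq:tail}). Suppose that their absolute differences $\delta_n$ sum to at most $\epsilon\leq1/2$. The elementary inequality $|\eta(x)-\eta(x')|\leq\eta(|x-x'|)$ holds for $|x-x'|\leq1/2$~\cite{Fannes}. With $q=\epsilon/n^2$, the two entropies differ by at most
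\begin{equation}
\sum_n\eta(\delta_n)\leq\epsilon\ln\frac1\epsilon+2\epsilon+2\sum_n\delta_n\ln n .
\end{equation}
In the last sum, the terms with $n\leq m=\epsilon^{-2/\gamma}$ contribute at most $(2\epsilon/\gamma)\ln(1/\epsilon)$. By Eq.~(\ref{eq:tail}), the others contribute at most $Km^{-\gamma/2}=K\epsilon$. The entropies thus differ by at most $K\epsilon\ln(1/\epsilon)$. Taking $\epsilon=K\ell^{4+s}$ gives the remainder in Eq.~(\ref{eq:S}). The same bound, applied to the finite list $p_{k_\up k_\dn}$, gives the remainder in Eq.~(\ref{eq:Sq}).

\begin{thebibliography}{99}
\bibitem{Rosch} L. P. Pitaevskii and A. Rosch, Phys. Rev. A {\bf 55}, R853 (1997).
\bibitem{Nishida} Y. Nishida and D. T. Son, Phys. Rev. D {\bf 76}, 086004 (2007).
\bibitem{Castin04} Y. Castin, C. R. Physique {\bf 5}, 407 (2004).
\bibitem{Werner06} F. Werner and Y. Castin, Phys. Rev. A {\bf 74}, 053604 (2006).
\bibitem{Wu26} X.-Z. Wu, X. Yan, X. Xie, D. Sun, S.-H. Shinn, A. del Campo, and K. Jiang, arXiv:2611.00563.
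\bibitem{MakiZhou} J. Maki and F. Zhou, {\em Signatures of Conformal Symmetry in the Dynamics of Quantum Gases: A Cyclic Quantum State and Entanglement Entropy}, arXiv:2404.15827.
\bibitem{CMV} P. Calabrese, M. Mintchev, and E. Vicari, arXiv:1105.4756.
\bibitem{Vicari} E. Vicari, arXiv:1204.3371.
\bibitem{Nespolo} J. Nespolo and E. Vicari, arXiv:1301.3693.
\bibitem{MPT} M. Mintchev, D. Pontello, and E. Tonni, arXiv:2201.04522.
\bibitem{Davila} I. Davila-Cuba, F. Gentile, D. Pontello, and E. Tonni, arXiv:2612.20966.
\bibitem{Bonsignori} R. Bonsignori, V. Eisler, and S. Scopa, arXiv:2612.29228.
\bibitem{Porter} W. J. Porter and J. E. Drut, arXiv:1605.07085.
\bibitem{Tan} S. Tan, Ann. Phys. {\bf 323}, 2952 (2008).
\bibitem{Braaten} E. Braaten and L. Platter, Phys. Rev. Lett. {\bf 100}, 205301 (2008).
\bibitem{Werner12} F. Werner and Y. Castin, Phys. Rev. A {\bf 86}, 013626 (2012).
\bibitem{Bulgac} A. Bulgac, arXiv:2203.12079.
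\bibitem{Correggi} M. Correggi, G. Dell'Antonio, D. Finco, A. Michelangeli, and A. Teta, Rev. Math. Phys. {\bf 24}, 1250017 (2012).
\bibitem{Moser} T. Moser and R. Seiringer, Commun. Math. Phys. {\bf 356}, 329 (2017).
\bibitem{Goto} Y. Goto, {\em Stability and Thermodynamic Limit of $N+M$ Fermion Systems with Point Interactions}, arXiv:2612.22150.
\bibitem{Bhatia} R. Bhatia, {\em Matrix Analysis} (Springer, New York, 1997).
\bibitem{Wiseman} H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. {\bf 91}, 097902 (2003).
\bibitem{Vidal} G. Vidal and R. F. Werner, Phys. Rev. A {\bf 65}, 032314 (2002).
\bibitem{Widman} K.-O. Widman, Manuscripta Math. {\bf 5}, 299 (1971).
\bibitem{Herbst} I. W. Herbst, Commun. Math. Phys. {\bf 53}, 285 (1977).
\bibitem{Fannes} M. Fannes, Commun. Math. Phys. {\bf 31}, 291 (1973).
\end{thebibliography}

\end{document}
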